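\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb}

\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\ACL}{ACL}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\centerline{\bf A short proof of the Liouville and removability theorems}
\centerline{\bf for mappings with bounded $(p,q)$-distortion on Carnot groups}
\vskip 0.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{ABSTRACT.}
\bigskip
{\small We give a short proof of the Liouville type theorem and the
removability theorem of Ukhlov and Vodopyanov for mappings with bounded
$(p,q)$-distortion on Carnot groups. The Sobolev estimate for push-forward
functions is obtained by one covering argument, applied to a Borel set on
which the mapping is injective. The proof uses no lifting of curves, no degree
theory and no information about the branch set. In particular, both theorems
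hold without discreteness, without the Luzin condition $\mathcal N$, and
without a sign condition on the Jacobian.}
\vskip 0.5cm

\centerline{\bf Introduction}
\vskip 0.5cm

Throughout the paper $\mathbb G$ is a Carnot group of homogeneous dimension
$\nu\geq2$, the set $\Omega\subset\mathbb G$ is open, and
$\nu-1<q\leq p<\infty$. We put
$$
\frac1\kappa=\frac1q-\frac1p,\qquad
r=\frac{q}{q-(\nu-1)},\qquad s=\frac{p}{p-(\nu-1)},
$$
and consider continuous mappings $f:\Omega\to\mathbb G$ such that
\begin{equation}\label{dist}
f\in W^1_{q,\loc}(\Omega),\qquad
|D_Hf(x)|\leq K(x)|J(x,f)|^{1/p}\ \text{ a.~e.},\qquad
K\in L_\kappa(\Omega).
\end{equation}

In the terminology of A.~Ukhlov and S.~K.~Vodopyanov [16], $f$ has {\it bounded
$(p,q)$-distortion} if, besides this, it is open and discrete, sends null sets
to null sets (condition $\mathcal N$), and $0\leq J(\cdot,f)\in L_{1,\loc}$.
They require only $f\in W^1_{1,\loc}$ at the outset, but then
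$f\in W^1_{q,\loc}$ by H\"older's inequality. For $p=q=\nu$ these mappings are
quasiregular.

We prove the two main results of [16], which carry the same letters there,
under weaker hypotheses.

\vskip 0.3cm
{\bf Theorem~A.} Suppose that $\nu-1<q\leq p\leq\nu$. If a continuous open
mapping $f:\mathbb G\to\mathbb G$ satisfies (\ref{dist}), then
$\cp\bigl(\mathbb G\setminus f(\mathbb G);W^1_s(\mathbb G)\bigr)=0$.

\vskip 0.3cm
{\bf Theorem~B.} Suppose that $F$ is relatively closed in $\Omega$, that
$\cp\bigl(F;W^1_s(\mathbb G)\bigr)=0$, and that a continuous mapping
$f:\Omega\setminus F\to\mathbb G$ satisfies (\ref{dist}) in
$\Omega\setminus F$.

$1)$ If $p\geq q>\nu$, then $f$ has a continuous extension
$\Omega\to\mathbb G$.

$2)$ If $p=q=\nu$, $f$ is open, and
$\cp\bigl(\mathbb G\setminus f(\Omega\setminus F);W^1_\nu(\mathbb G)\bigr)>0$,
then $f$ has a continuous extension from $\Omega$ to the one-point
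compactification $\mathbb G\cup\{\infty\}$.

\vskip 0.3cm
Our tool is the following estimate, in which the multiplicity of $f$ does not
appear.

\vskip 0.3cm
{\bf Theorem~C.} Suppose that a continuous open mapping $f:\Omega\to\mathbb G$
satisfies (\ref{dist}). Let $u\in C_0^\infty(\Omega)$, and let
$v:\mathbb G\to\mathbb R$ be any continuous function such that
$v(y)\in\{0\}\cup u(f^{-1}(y))$ for all $y$. Then $v\in W^1_s(\mathbb G)$ and
$$
\|\nabla_Hv\mid L_s(\mathbb G)\|\leq
C\,\|K\mid L_\kappa(\Omega)\|^{\nu-1}\,\|\nabla_Hu\mid L_r(\Omega)\|,
$$
where $C$ depends only on $\mathbb G$, $p$ and $q$.

\vskip 0.3cm
Push-forward functions were used for quasiregular mappings of $\mathbb R^n$ by
O.~Martio, S.~Rickman and J.~V\"ais\"al\"a [11,\,12]. The passage from the
resulting capacity inequalities to Liouville and removability theorems is
classical (see [13,\,15,\,16]), and in Section~3 we follow it for Theorem~A and
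the second part of Theorem~B. The difficulty is to prove that the push-forward
is a Sobolev function and to bound its gradient independently of the
multiplicity.

In [16] this is done by lifting horizontal lines to normal neighborhoods. The
absolute continuity of the liftings is derived from two capacity estimates and
the differentiation of set functions along tubes. The gradient is then computed
away from the image of the branch set. That step requires
$\mathcal P$-differentiability, the fact that this image is a null set, and the
regularity theorem for inverse homeomorphisms [20]. Later A.~N.~Baykin and
S.~K.~Vodopyanov [1] removed condition $\mathcal N$ in $\mathbb R^n$ by a finer
study of the push-forward on the image of the branch set. For quasiregular
mappings there are also approaches through the pullback factorization of
branched coverings [7] and through differential forms [10]. For inverses of
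homeomorphisms of Carnot groups see also [14].

None of this machinery is needed below. We choose a Borel set $E$ on which $f$
is injective and which carries all nonzero values of $v$, and we cover $E$ by
small balls $B_i$. By the intermediate value theorem, the increment of $v$
along a segment is at most the sum of the oscillations of $u$ on those $B_i$
whose images meet the segment. Integration over the segments gives at once the
weak derivative and its bound. This count is modeled on the proof of
Eilenberg's inequality (see [3]). Coarea arguments were applied to inverses of
Sobolev homeomorphisms in [2] and to monotone Sobolev functions in [4], and the
existence of $E$ is a case of the Federer--Morse theorem [5]. Our contribution
is to carry out the count on $E$, which disposes of branching and multiplicity
together.

Theorems A, B and C are proved in Sections 1--3. Section~4 is a supplement,
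not needed for them. There we deduce from Theorem~C the estimate for the
push-forward with multiplicities, which is the technical tool of [16].

\vskip 0.3cm
We now fix the notation. The Lie algebra of $\mathbb G$ is
$V_1\oplus\dots\oplus V_m$, the left-invariant fields $X_1,\dots,X_n$ form an
orthonormal basis of $V_1$, and $\nabla_Hw=(X_1w,\dots,X_nw)$. The dilations
are denoted by $\delta_t$. Balls $B(x,t)$ and spheres $S(x,t)$ refer to the
Carnot--Carath\'eodory distance $d$, and $\lambda B(x,t)=B(x,\lambda t)$. Haar
measure is bi-invariant and $|B(x,t)|=ct^\nu$. We write $w_B$ for the mean of
$w$ over $B$, and $\|w\|_\sigma$ for the $L_\sigma$-norm over the whole domain
of $w$. Constants $C$ depend only on $\mathbb G$ and the exponents.

For a Sobolev mapping $f$, the horizontal differential $D_Hf(x):V_1\to V_1$
extends for almost every $x$ to a graded homomorphism $Df(x)$ of the Lie
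algebra, and $J(x,f)=\det Df(x)$ [18,\,19]. We take $|D_Hf|$ to be the operator
norm. Any other norm changes $K$ by a bounded factor, which does not affect
Theorems A and B.

The capacity $\cp\bigl(A;W^1_s(\mathbb G)\bigr)$ of a compact set $A$ is the
infimum of $\|\psi\|_s^s+\|\nabla_H\psi\|_s^s$ over
$\psi\in C_0^\infty(\mathbb G)$ with $\psi\geq1$ on $A$. Its usual extension to
all sets is monotone and countably subadditive.

Besides the Vitali covering lemma, the weak type maximal inequality and the
Lebesgue differentiation theorem, Sections 1--3 use three general facts.

\vskip 0.2cm
(I) {\it The Poincar\'e inequality} [9] (see also [8]). If $B$ is a ball of
radius $t$, $1\leq\sigma<\infty$ and $w\in W^1_\sigma(B)$, then
$$
\|w-w_B\mid L_\sigma(B)\|\leq Ct\,\|\nabla_Hw\mid L_\sigma(B)\|.
$$

(II) {\it Bounds by the horizontal differential} [18]. If
$f\in W^1_{1,\loc}(\Omega)$ and $z\in\mathbb G$, then $w=d(f(\cdot),z)$ lies in
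$W^1_{1,\loc}(\Omega)$, and almost everywhere $|\nabla_Hw|\leq C|D_Hf|$ and
$|J(\cdot,f)|\leq C|D_Hf|^\nu$.

\vskip 0.2cm
(III) {\it The change of variable formula} [18,\,19]. For
$f\in W^1_{1,\loc}(\Omega)$ there is a null set $\Sigma\subset\Omega$ such
that, for all measurable $\psi\geq0$,
$$
\int\limits_\Omega\psi(x)|J(x,f)|\,dx=
\int\limits_{\mathbb G}\ \sum_{x\in f^{-1}(y)\setminus\Sigma}\psi(x)\,dy.
$$

\bigskip
\centerline{\bf 1.~Estimates of the oscillation}
\bigskip

The two lemmas of this section are known. They are forms of Gehring's
oscillation lemma [6]; see [17] for Carnot groups and [8] for metric spaces. We
include the proofs.

\vskip 0.3cm
{\bf Lemma~1.} Let $B=B(a,R)$ and $0\leq g\in L_q(3B)$, $q>\nu-1$. Put
$$
Ig(x)=\int\limits_{3B}g(z)\,d(x,z)^{1-\nu}\,dz.
$$

$1)$ If $w\in W^1_1(3B)$ is continuous at $x\in B$ and $|\nabla_Hw|\leq g$,
then $|w(x)-w_B|\leq C\,Ig(x)$.

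$2)$ There is $t\in(R/2,R)$ such that $Ig\leq CR\bigl((g^q)_{3B}\bigr)^{1/q}$
at every point of $S(a,t)$.

\vskip 0.3cm
{\sc Proof.} 1) Let $B_k=B(x,2^{1-k}R)$, so that $B\subset B_0\subset3B$ and
$w_{B_k}\to w(x)$. By (I),
$$
|w(x)-w_B|\leq|w_B-w_{B_0}|+\sum_{k\geq0}|w_{B_{k+1}}-w_{B_k}|
\leq C\sum_{k\geq0}(2^{-k}R)^{1-\nu}\int\limits_{B_k}g\,dz\leq C\,Ig(x).
$$

2) After a dilation, $R=1$. Fix $\alpha\in(0,1)$ with $\alpha>\nu-q$. The last
inequality means that $(\nu-1-\alpha/q)\frac{q}{q-1}<\nu$. Hence for
$x\in S(a,t)$, $t<1$, H\"older's inequality gives
$$
Ig(x)^q\leq C\int\limits_{3B}\frac{g(z)^q}{d(x,z)^\alpha}\,dz
\leq C\int\limits_{3B}\frac{g(z)^q}{|t-d(a,z)|^\alpha}\,dz.
$$
The right-hand side depends only on $t$. Since $\alpha<1$, its integral over
$t\in(1/2,1)$ is at most $C\int_{3B}g^q\,dz$, and so a suitable $t$ exists.

\vskip 0.3cm
{\bf Lemma~2.} Let $f\in W^1_{q,\loc}(\Omega)$, $q>\nu-1$, be continuous and
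open. If $B(a,6\tau)\Subset\Omega$, then
$$
\diam f(B(a,\tau))\leq C\tau\bigl((|D_Hf|^q)_{B(a,6\tau)}\bigr)^{1/q}.
$$

{\sc Proof.} Take $t\in(\tau,2\tau)$ from Lemma~1 with $R=2\tau$ and
$g=C|D_Hf|$. Let $x,x'$ maximize $d(f(x),f(x'))$ over the closed ball
$\overline B(a,t)$. If $x$ were in the open ball, then $f(x)$ would be an
interior point of the image, and a dilation centered at $f(x')$ would increase
the distance. Thus $x\in S(a,t)$, and likewise $x'\in S(a,t)$. By (II), Lemma~1
applies to $w=d(f(\cdot),f(x'))$ and gives
$$
d(f(x),f(x'))=w(x)-w(x')\leq C\bigl(Ig(x)+Ig(x')\bigr).
$$
The choice of $t$ completes the proof.

\bigskip
\centerline{\bf 2.~Estimates for push-forward functions}
\bigskip

{\sc Proof of Theorem~C.} {\sl Step 1: a set of injectivity.} The set
$$
M=\{x\in\supp u:\ u(x)=v(f(x))\}
$$
is compact. Let $E$ consist of the lexicographically least points, in
exponential coordinates, of the nonempty fibers of $f|_M$. It is a Borel set,
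because $M\setminus E$ is the union over $j$ and $k$ of the compact sets
$$
\{x\in M:\ \exists\,x'\in M,\ f(x')=f(x),\
x'_l=x_l\text{ for }l<j,\ x'_j\leq x_j-1/k\}.
$$
The mapping $f$ is injective on $E$, and the hypothesis on $v$ shows that
\begin{equation}\label{section}
\text{if $v(y)\neq0$, then $y=f(x)$ and $v(y)=u(x)$ for some $x\in E$.}
\end{equation}

{\sl Step 2: a covering.} Fix an open set $D$ with
$\supp u\subset D\Subset\Omega$, and let $g=|D_Hf|\chi_D$. For $0<h\leq1$ put
$$
g_h(x)=\sup_{0<t\leq h}\bigl((g^q)_{B(x,t)}\bigr)^{1/q}.
$$
Then $g_h\leq g_1$, and $g_h\to g$ almost everywhere as $h\to0$. The maximal
inequality gives $|\{g_1>\lambda\}|\leq C\lambda^{-q}\|g\|_q^q$. Since
$q>\nu-1$, it follows that $g_1^{\nu-1}\in L_1(D)$.

Choose an open set $O_h$ with $E\subset O_h\subset D$ and $|O_h\setminus E|<h$.
By the Vitali covering lemma, $E$ is covered by countably many balls
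$B_i=B(a_i,t_i)$ such that the balls $\frac15B_i$ are disjoint and
$$
6B_i\subset O_h,\qquad 7t_i\leq h,\qquad 0<\ell_i:=\diam f(B_i)\leq h.
$$
For a continuous function $\psi$ write
$\psi^{[h]}(x)=\max\{|\psi(z)|:d(x,z)\leq2h\}$. For every $x\in B_i$ we have
\begin{equation}\label{osc}
\ell_i\leq Ct_i\,g_h(x),\qquad \diam u(B_i)\leq2t_i\,|\nabla_Hu|^{[h]}(x).
\end{equation}
The first bound follows from Lemma~2, since $6B_i\subset B(x,7t_i)$. The second
follows by integration along horizontal curves issuing from $a_i$.

\vskip 0.2cm
{\sl Step 3: counting segments.} Let $X$ be one of $X_1,\dots,X_n$, and let
$\gamma_y=\{y\exp tX:0\leq t\leq h\}$. The segment $\gamma_y$ meets $f(B_i)$
exactly when $y$ lies in the open set
$$
T_i=\bigcup_{0\leq t\leq h}f(B_i)\exp(-tX).
$$
This set is covered by the right translates
$B(f(a_i),2\ell_i)\exp(-k\ell_iX)$ with integers $0\leq k\leq h/\ell_i$. It
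also lies within distance $2h$ of each point of $f(B_i)$. Therefore, for
$\varphi\in C_0^\infty(\mathbb G)$ and every $x\in B_i$,
\begin{equation}\label{tube}
\int\limits_{T_i}|\varphi|\,dy\leq Ch\,\ell_i^{\nu-1}\varphi^{[h]}(f(x)).
\end{equation}

Every nonzero number between $v(y)$ and $v(y\exp hX)$ is a value of $v$ on
$\gamma_y$. By (\ref{section}) it belongs to $u(B_i)$ for some $i$ with
$y\in T_i$. Comparing lengths, we obtain
$$
|v(y\exp hX)-v(y)|\leq\sum_i\chi_{T_i}(y)\diam u(B_i).
$$
Multiply this by $|\varphi(y)|/h$ and integrate. By (\ref{osc}) and
(\ref{tube}), the $i$th term contributes at most $Ct_i^\nu\inf_{B_i}H_h$, where
$$
H_h=g_h^{\nu-1}\,|\nabla_Hu|^{[h]}\,(\varphi^{[h]}\circ f).
$$
Since the balls $\frac15B_i$ are disjoint and lie in $O_h$,
\begin{equation}\label{quot}
\biggl|\int\limits_{\mathbb G}\varphi(y)\,\frac{v(y\exp hX)-v(y)}{h}\,dy\biggr|
\leq C\int\limits_{O_h}H_h\,dx.
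\end{equation}

{\sl Step 4: passage to the limit.} Let $h\to0$. By right invariance of the
measure the difference quotient can be moved onto $\varphi$, so the left-hand
side of (\ref{quot}) tends to $|\int vX\varphi\,dy|$. The functions $H_h$ are
bounded by a fixed multiple of $g_1^{\nu-1}\in L_1(D)$, and
$|O_h\setminus E|\to0$. Dominated convergence gives
$$
\biggl|\int\limits_{\mathbb G}vX\varphi\,dy\biggr|\leq
C\int\limits_E|D_Hf|^{\nu-1}\,|\nabla_Hu|\,|\varphi\circ f|\,dx.
$$
The exponent conjugate to $s$ is $s'=p/(\nu-1)$, and
$\frac{\nu-1}{\kappa}+\frac1r+\frac1{s'}=1$. By (\ref{dist}) and H\"older's
inequality, the last integral is at most
$$
\|K\|_\kappa^{\nu-1}\|\nabla_Hu\|_r
\biggl(\int\limits_E|\varphi(f(x))|^{s'}|J(x,f)|\,dx\biggr)^{1/s'}
\leq\|K\|_\kappa^{\nu-1}\|\nabla_Hu\|_r\|\varphi\|_{s'}.
$$
Here we used (III) and the injectivity of $f$ on $E$. By duality, the weak
derivative $Xv$ belongs to $L_s(\mathbb G)$ and satisfies the required bound.
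Finally, $v\in L_s(\mathbb G)$ because $v$ is continuous and vanishes outside
the compact set $f(\supp u)$. Theorem~C is proved.

\vskip 0.3cm
{\bf Corollary~1.} Let $f$ be as in Theorem~C and
$0\leq u\in C_0^\infty(\Omega)$. Then the function
$$
f_\sharp u(y)=\max\bigl(\{0\}\cup u(f^{-1}(y))\bigr)
$$
is continuous, has compact support in $f(\Omega)$, belongs to
$W^1_s(\mathbb G)$, and satisfies
$\|\nabla_Hf_\sharp u\|_s\leq C\|K\|_\kappa^{\nu-1}\|\nabla_Hu\|_r$.

\vskip 0.3cm
{\sc Proof.} The set $\{f_\sharp u>t\}=f(\{u>t\})$ is open for $t\geq0$, and
the set $\{f_\sharp u\geq t\}=f(\{u\geq t\})$ is compact for $t>0$. Hence
$f_\sharp u$ is continuous. It vanishes outside $f(\supp u)$, and Theorem~C
applies.

\bigskip
\centerline{\bf 3.~Liouville type theorem and removable sets}
\bigskip

{\bf Lemma~3.} Let $f$ be as in Theorem~C. Suppose that
$0\leq u_k\in C_0^\infty(\Omega)$, that $\|\nabla_Hu_k\|_r\to0$, and that the
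means of $v_k=f_\sharp u_k$ over some fixed ball $B_0$ tend to $1$. Then
$\cp\bigl(\mathbb G\setminus f(\Omega);W^1_s(\mathbb G)\bigr)=0$.

\vskip 0.3cm
{\sc Proof.} By Corollary~1, $\|\nabla_Hv_k\|_s\to0$. For every ball
$B\supset B_0$, (I) gives $v_k-(v_k)_B\to0$ in $L_s(B)$. Averaging over $B_0$
shows that $(v_k)_B\to1$, so $v_k\to1$ in $W^1_s(B)$.

Let $A\subset\mathbb G\setminus f(\Omega)$ be compact, and let
$\zeta\in C_0^\infty(\mathbb G)$ equal $1$ near $A$. The functions
$\zeta(1-v_k)$ equal $1$ near $A$ and tend to $0$ in $W^1_s(\mathbb G)$.
Mollifying them, we see that $A$ has capacity zero. The closed set
$\mathbb G\setminus f(\Omega)$ is a countable union of such sets $A$, and the
lemma follows.

\vskip 0.3cm
Fix a smooth function $\theta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$
and to $0$ on $[1,\infty)$. Fix also a homogeneous norm $\rho$ that is smooth
away from the identity; by homogeneity $|\nabla_H\rho|\leq C$. The functions
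$\omega_k=\theta(k^{-1}\ln\rho)\in C_0^\infty(\mathbb G)$ equal $1$ on
$\{\rho<1\}$, and for $r\geq\nu$
\begin{equation}\label{log}
\|\nabla_H\omega_k\|_r^r\leq Ck^{-r}\int\limits_{1<\rho<e^k}\rho^{-\nu}\,dx
\leq Ck^{1-r}\longrightarrow0.
\end{equation}

{\sc Proof of Theorem~A.} Since $q\leq\nu$, we have $r\geq\nu$. All the
functions $f_\sharp\omega_k$ equal $1$ on the open set $f(\{\rho<1\})$. By
(\ref{log}), Lemma~3 applies with $u_k=\omega_k$. Theorem~A is proved.

\vskip 0.3cm
For Theorem~B we need standard properties of sets of capacity zero.

\vskip 0.3cm
{\bf Lemma~4.} Let $F$ be as in Theorem~B, and let $B\Subset\Omega$ be a ball.

$1)$ For disjoint compact sets $A\subset F$ and $\Gamma\subset\mathbb G$ there
are $\eta_j\in C_0^\infty(\mathbb G)$ such that $0\leq\eta_j\leq1$, $\eta_j=1$
near $A$, $\eta_j=0$ on $\Gamma$, and $\eta_j\to0$ in $W^1_s(\mathbb G)$. In
particular, $|F|=0$.

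$2)$ Every bounded function $w\in W^1_1(B\setminus F)$ belongs to $W^1_1(B)$.

$3)$ The open set $B\setminus F$ is connected.

\vskip 0.3cm
{\sc Proof.} 1) Take $\psi_j\in C_0^\infty(\mathbb G)$ with $\psi_j\geq1$ on
$A$ and $\psi_j\to0$ in $W^1_s(\mathbb G)$. Put
$\eta_j=\zeta\cdot(1-\theta(2\psi_j))$, where $\zeta$ is a fixed cut-off
function equal to $1$ near $A$ and to $0$ on $\Gamma$.

2) Given $\varphi\in C_0^\infty(B)$, take $\eta_j$ for $A=F\cap\supp\varphi$.
Use $(1-\eta_j)\varphi\in C_0^\infty(B\setminus F)$ as a test function for
$X_lw$, and let $j\to\infty$. The extra term $\int w\varphi X_l\eta_j\,dx$
tends to zero because $w$ is bounded.

3) By 2), the characteristic function of a component of $B\setminus F$ lies in
$W^1_1(B)$ and has zero gradient. By (I) it is constant almost everywhere.

\vskip 0.3cm
{\sc Proof of Theorem~B.} Since $\Omega\setminus F$ is dense in $\Omega$, it
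suffices to show that $f$ has a limit at each point $x_0\in F$.

\vskip 0.2cm
{\sl The case $p\geq q>\nu$.} Here the distortion inequality bounds the
differential itself, as is familiar when $p=q$. Put $g=|D_Hf|$. By (\ref{dist})
and (II), $g\leq CKg^{\nu/p}$, that is,
$$
g^{1-\nu/p}\leq CK\quad\text{a.~e. in }\Omega.
$$
If $p=q$, then $g$ is bounded. If $p>q$, then $g$ is integrable to the power
$\kappa(1-\nu/p)>\kappa(1-q/p)=q$. In both cases $g\in L_{q,\loc}(\Omega)$.

Let $B=B(x_0,R)$ with $3B\Subset\Omega$, and let $x,x'\in B\setminus F$. By
(II) and Lemma~4, the bounded function
$w=\min\{d(f(\cdot),f(x')),\,d(f(x),f(x'))\}$ lies in $W^1_1(3B)$, and
$|\nabla_Hw|\leq Cg$. Since $q>\nu$, Lemma~1 and H\"older's inequality give
$$
d(f(x),f(x'))=w(x)-w(x')\leq C\bigl(Ig(x)+Ig(x')\bigr)
\leq CR^{1-\nu/q}\|g\mid L_q(3B)\|.
$$
The right-hand side tends to zero with $R$. Hence $f$ has a limit in
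$\mathbb G$ at $x_0$.

\vskip 0.2cm
{\sl The case $p=q=\nu$.} Now $r=s=\nu$. Suppose that $f$ has two distinct
cluster values $y_0\in\mathbb G$ and $y_1\in\mathbb G\cup\{\infty\}$ at $x_0$.
Choose a ball $B_0=B(y_0,R)$ whose closure does not contain $y_1$.

The norm $\|\nabla_H\omega_k\|_\nu$ is invariant under left translations and
dilations. Applying these to $\omega_k$, we obtain
$\tilde\omega_k\in C_0^\infty(\Omega)$ equal to $1$ on a ball $B_k$ centered at
$x_0$, with $\|\nabla_H\tilde\omega_k\|_\nu\to0$. By Lemma~4 there is a compact
curve $\Gamma_k\subset B_k\setminus F$ whose image joins $\frac12B_0$ to the
complement of $B_0$. Take the functions $\eta_j$ of Lemma~4 for
$A=F\cap\supp\tilde\omega_k$ and $\Gamma=\Gamma_k$, and put
$u_k=(1-\eta_j)\tilde\omega_k$ with $j=j(k)$ large. Then
$$
u_k\in C_0^\infty(\Omega\setminus F),\qquad 0\leq u_k\leq1,\qquad
u_k=1\text{ on }\Gamma_k,\qquad\|\nabla_Hu_k\|_\nu\to0.
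$$
The function $v_k=f_\sharp u_k$ equals $1$ on $f(\Gamma_k)$, and hence at some
point of every sphere $S(y_0,t)$, $R/2<t<R$. Both parts of Lemma~1, together
with Corollary~1, yield
$$
|1-(v_k)_{B_0}|\leq C\|\nabla_Hv_k\|_\nu\longrightarrow0.
$$
By Lemma~3, the set $\mathbb G\setminus f(\Omega\setminus F)$ has capacity
zero, contrary to the hypothesis. Theorem~B is proved.

\bigskip
\centerline{\bf 4.~The push-forward with multiplicities}
\bigskip

In this section $f$ has bounded $(p,q)$-distortion in the full sense of [16].
We write $i(x,f)$ for the local degree of $f$ at $x$, and
$N(f,D)=\sup_y\#(f^{-1}(y)\cap D)$. Two more general facts are used here.

The first is the Stepanov type theorem [18,\,19]. If
$\varlimsup_{x'\to x}d(f(x'),f(x))/d(x',x)$ is finite for almost all $x$, then
$f$ is $\mathcal P$-differentiable at almost all $x$. This means that
$$
d\bigl(f(x)^{-1}f(x'),L_x(x^{-1}x')\bigr)=o(d(x,x'))\quad\text{as }x'\to x,
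$$
where $L_x$ is the group homomorphism corresponding to $Df(x)$.

The second is the additivity and local constancy of the degree. If
$U\Subset\Omega$ is a neighborhood of $x$ with
$\overline U\cap f^{-1}(f(x))=\{x\}$, then
\begin{equation}\label{deg}
\sum_{x'\in U\cap f^{-1}(y')}i(x',f)=i(x,f)\quad\text{for all $y'$ near $f(x)$.}
\end{equation}

{\bf Proposition~1.} Let $D\Subset\Omega$ be a domain and
$u\in C_0(D)\cap W^1_r(D)$. Then
$$
v(y)=\sum_{x\in f^{-1}(y)}i(x,f)u(x)
$$
is continuous, and $\supp v\subset f(\supp u)$, with equality if $u\geq0$.
Moreover, $v\in W^1_s(\mathbb G)$, so that $v\in\ACL$, and
$$
\|\nabla_Hv\mid L_s(\mathbb G)\|\leq N(f,D)^{\frac{s-1}{s}}\,
\|K\mid L_\kappa(D)\|^{\nu-1}\,\|\nabla_Hu\mid L_r(D)\|.
$$

{\sc Proof.} By Lemma~2 and the Stepanov type theorem, $f$ is
$\mathcal P$-differentiable almost everywhere. Call $y$ {\it regular} if at
every $x\in f^{-1}(y)$ the mapping $f$ is $\mathcal P$-differentiable,
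$J(x,f)>0$, and the inequality in (\ref{dist}) holds. By (III) and condition
$\mathcal N$, almost every $y$ is regular. At a preimage $x$ of a regular
point, the mappings $z\mapsto\delta_{1/t}(f(x)^{-1}f(x\delta_tz))$ converge
locally uniformly, as $t\to0$, to the sense-preserving automorphism $L_x$.
Hence $i(x,f)=1$ there. Taking a regular $y'\in f(U)$ in (\ref{deg}), we find
that $i(x,f)\geq1$ for all $x\in\Omega$.

Let $u\geq0$. List the numbers $u(x)$, $x\in f^{-1}(y)\cap\overline D$, in
decreasing order, each $i(x,f)$ times, and continue the list by zeros. Denote
its terms by $v_1(y)\geq v_2(y)\geq\dots$. Surround the finitely many points of
$f^{-1}(y)\cap\overline D$ by arbitrarily small disjoint neighborhoods. By
compactness these contain $f^{-1}(y')\cap\overline D$ for $y'$ near $y$. Thus
(\ref{deg}) shows that every $v_k$ is continuous. It also shows that the sum of
the indices over $f^{-1}(y)\cap\overline D$ is locally bounded in $y$, and so
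is bounded by some $k_0$ independent of $u$. Therefore $v=v_1+\dots+v_{k_0}$ is
continuous, and $\{v>0\}=f(\{u>0\})$. If $u$ is smooth, Theorem~C applies to
each $v_k$ and gives $v\in W^1_s(\mathbb G)$. By linearity, $v$ is continuous
for all $u\in C_0(D)$, and $v\in W^1_s(\mathbb G)$ for all
$u\in C_0^\infty(D)$.

Let now $u\in C_0^\infty(D)$, let $y$ be regular, and let $\xi\in V_1$. By
(\ref{deg}), for small $t$ the point $y\exp t\xi$ has exactly one preimage
$x_t$ near each $x\in f^{-1}(y)\cap\overline D$, and $x_t\to x$ as $t\to0$.
Since $L_x$ is bi-Lipschitz, $\mathcal P$-differentiability gives first
$d(x,x_t)=O(t)$ and then $d\bigl(x_t,x\exp(tD_Hf(x)^{-1}\xi)\bigr)=o(t)$. So
the derivative of $v$ at $y$ along $\xi$ equals
$\sum_x\langle\nabla_Hu(x),D_Hf(x)^{-1}\xi\rangle$.

The action of $Df$ on $V_k$ is a quotient of $(D_Hf)^{\otimes k}$, so its
eigenvalues have modulus at most $|D_Hf|^k$. Writing $J=J(x,f)$, we get
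$$
J\leq|\det D_Hf|\,|D_Hf|^{\nu-n}\leq\frac{|D_Hf|^{\nu-1}}{|(D_Hf)^{-1}|}.
$$
With (\ref{dist}) this gives $|(D_Hf)^{-1}|\leq K^{\nu-1}J^{-1/s}$. Hence, for
almost all $y$,
$$
|\nabla_Hv(y)|^s\leq N(f,D)^{s-1}\sum_{x\in f^{-1}(y)\cap D}
\frac{K(x)^{(\nu-1)s}|\nabla_Hu(x)|^s}{J(x,f)}.
$$
Integrate by means of (III), where $|f(\Sigma)|=0$ by condition $\mathcal N$.
H\"older's inequality with $\frac1s=\frac{\nu-1}{\kappa}+\frac1r$ then gives
the estimate.

A general $u$ is a limit of functions from $C_0^\infty(D)$, both uniformly and
in $W^1_r(D)$. Their push-forwards converge uniformly to $v$, and the estimate
passes to the limit by weak compactness in $L_s$. The proposition is proved.

\vskip 0.3cm
{\bf Remark~1.} Up to a normalizing factor, Proposition~1 is Theorem~C of [16]
with the following adjustments. That theorem is stated for
$u\in C_0\cap W^1_p$, and its proof is carried out for $u\in C_0^1$. We use the
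exponent $r$ that occurs in the estimate, and we make the condition
$\supp u\subset D$ explicit. The equality of supports can fail when $u$ changes
sign, as is seen from $f(z)=z^2$ in the plane with an odd function $u$.

\vskip 0.5cm
\centerline{REFERENCES}

\begin{enumerate}

\item
Baykin A.~N., Vodop'yanov S.~K. {\it Capacity estimates, Liouville's theorem,
and singularity removal for mappings with bounded $(p,q)$-distortion}//
Sibirsk. Mat. Zh. -- 2015. -- V.~56. -- N.~2. -- P.~290--321.

\item
Cs\"ornyei M., Hencl S., Mal\'y J. {\it Homeomorphisms in the Sobolev space
$W^{1,n-1}$}// J. Reine Angew. Math. -- 2010. -- V.~644. -- P.~221--235.

\item
Esmayli B., Haj{\l}asz P. {\it The coarea inequality}// arXiv:2006.00419.

\item
Esmayli B., Ikonen T., Rajala K. {\it Coarea inequality for monotone functions
on metric surfaces}// arXiv:2208.06185.

\item
Federer H., Morse A.~P. {\it Some properties of measurable functions}//
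Bull. Amer. Math. Soc. -- 1943. -- V.~49. -- P.~270--277.

\item
Gehring F.~W. {\it Rings and quasiconformal mappings in space}//
Trans. Amer. Math. Soc. -- 1962. -- V.~103. -- P.~353--393.

\item
Guo C.-Y., Williams M. {\it Geometric function theory: the art of pullback
factorization}// arXiv:1611.02478.

\item
Haj{\l}asz P., Koskela P. {\it Sobolev met Poincar\'e}//
Mem. Amer. Math. Soc. -- 2000. -- V.~145. -- N.~688.

\item
Jerison D. {\it The Poincar\'e inequality for vector fields satisfying
H\"ormander's condition}// Duke Math. J. -- 1986. -- V.~53. -- P.~503--523.

\item
Kleiner B., M\"uller S., Xie X. {\it Pansu pullback and exterior
differentiation for Sobolev maps on Carnot groups}// arXiv:2007.06694.

\item
Martio O. {\it A capacity inequality for quasiregular mappings}//
Ann. Acad. Sci. Fenn. Ser. A I Math. -- 1970. -- V.~474. -- P.~1--18.

\item
Martio O., Rickman S., V\"ais\"al\"a J. {\it Definitions for quasiregular
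mappings}// Ann. Acad. Sci. Fenn. Ser. A I Math. -- 1969. -- V.~448. --
P.~1--40.

\item
Rickman S. {\it Quasiregular mappings} -- Berlin: Springer-Verlag. -- 1993.

\item
Sevost'yanov E., Ukhlov A. {\it Sobolev mappings and moduli inequalities on
Carnot groups}// arXiv:2003.13437.

\item
Troyanov M., Vodop'yanov S.~K. {\it Liouville type theorems for mappings with
bounded (co)-distortion}// Ann. Inst. Fourier (Grenoble) -- 2002. -- V.~52. --
N.~6. -- P.~1753--1784.

\item
Ukhlov A., Vodopyanov S.~K. {\it Mappings with bounded $(P,Q)$-distortion on
Carnot groups}// arXiv:0709.0391.

\item
Vodop'yanov S.~K. {\it Monotone functions and quasiconformal mappings on Carnot
groups}// Siberian Math. J. -- 1996. -- V.~37. -- N.~6. -- P.~1113--1136.

\item
Vodop'yanov S.~K. {\it $\mathcal P$-differentiability on Carnot groups in
different topologies and related topics}// Proceedings on Analysis and Geometry
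-- Novosibirsk: Sobolev Institute Press. -- 2000. -- P.~603--670.

\item
Vodop'yanov S.~K., Ukhlov A.~D. {\it Approximately differentiable
transformations and change of variables on nilpotent groups}//
Sibirsk. Mat. Zh. -- 1996. -- V.~37. -- N.~1. -- P.~70--89.

\item
Vodop'yanov S.~K., Ukhlov A.~D. {\it Sobolev spaces and
$(P,Q)$-quasiconformal mappings of Carnot groups}//
Siberian Math. J. -- 1998. -- V.~39. -- N.~4. -- P.~665--682.

\end{enumerate}

\end{document}
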